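\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator\ch{char}
\DeclareMathOperator\Rad{Rad}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Wr{Wr}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\OO{\mathcal O}
\newcommand\UU{\mathcal U}
\newcommand\rt{\mathrm}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\defaultenum{\rm (i)}{\rm (a)}{i.}{A.}

\begin{document}

\title{Jordan quotients of Matsuo algebras and hermitian modules}
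\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Matsuo algebra of a $3$-transposition group has a largest Jordan quotient. We determine this algebra for every $3$-transposition group, finite or infinite, over every field of characteristic not $2$. Outside characteristic $3$, it is zero or comes from a real, complex or quaternionic root system. In characteristic $3$ it can have an arbitrarily large radical. We describe it by an explicit hermitian module or, for Hall triple systems, by explicit linear relations. Only the latter case produces exceptional Jordan algebras.
\end{abstract}
\bigskip

A $3$-transposition group is determined, up to its centre, by its Fischer space $\Gamma$. The points of $\Gamma$ form a basis of the Matsuo algebra $M(\Gamma)=M_{1/2}(\Gamma)$, and they are idempotents obeying the same fusion rules as the idempotents of a Jordan algebra. Nevertheless, $M(\Gamma)$ is rarely Jordan. De Medts and Rehren \cite{DMR} found that, for finite connected $\Gamma$, this happens only for the groups $\Sym(n)$ and $3^2:2$. Yabe \cite{Y} showed that in characteristic $3$ all affine spaces over $\FF_3$ must be added to their list.

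The full relation between the two classes of algebras is recorded by the \emph{largest Jordan quotient} $J(\Gamma)$ of $M(\Gamma)$. The results above decide when $J(\Gamma)=M(\Gamma)$. It was noted in \cite{DMR} that $J(\Gamma)\ne0$ for every simply-laced Weyl group. Gorshkov, Mamontov and Staroletov \cite{GMS} then listed the finite connected $\Gamma$ with $J(\Gamma)\neq0$ in characteristic $0$. They work with the simple quotient of $M(\Gamma)$, which does not determine $J(\Gamma)$ itself.

Here we compute $J(\Gamma)$, including its radical, with no assumption on $\Gamma$. It is the direct sum of the algebras of the connected components, so we take $\Gamma$ connected. For a hermitian module $V$ over an algebra $R$ with involution, let $H(V)$ be the Jordan algebra of hermitian tensors in $V\otimes_R\overline V$. For $V=R^n$ with its standard form, this is the algebra $H_n(R)$ of hermitian matrices. The \emph{reduction} $\overline\Gamma$ is obtained by identifying points of $\Gamma$ that have the same non-neighbours. The spaces named below are defined in Example~\ref{ex:spaces} and Definition~\ref{def:standard}; the set $I$ may be infinite.

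\begin{introthm}[Theorems \ref{th:wreath}, \ref{th:standard}, \ref{th:cover}, \ref{th:hall0}, \ref{th:hall3}, \ref{th:exc}, \ref{th:class}]
Let $\Gamma$ be a connected Fischer space and $\FF$ a field with $\ch(\FF)\ne2$.
\begin{compactenum}
\item Suppose $\ch(\FF)\ne3$. Then $J(\Gamma)=0$ unless $\Gamma$ occurs in the following table. In that case $J(\Gamma)\cong H(V)$, where $V$ is the natural reflection module over $R$.
\[
\begin{array}{l|c|c}
\Gamma & R & \dim J(\Gamma)\text{ if $V$ has rank $n$}\\ \hline
\rt A(I),\ \rt D(I),\ \rt E_6,\ \rt E_7,\ \rt E_8 & \FF & n(n+1)/2\\
\Wr(C_3,I)\ (|I|\geq3),\ \rt K_5,\ \rt K_6 & \FF[x]/(x^2+x+1) & n^2\\
\rt Q_4,\ \rt Q_5 & (-1,-1)_\FF & n(2n-1)
\end{array}
\]
These algebras are simple, except for $\rt A(I)$ with $|I|$ finite and zero in $\FF$, where there are exactly two nonzero proper ideals.
\item Suppose $\ch(\FF)=3$. Then $J(\Gamma)=0$ except in the following cases.
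\begin{compactenum}
\item $\Gamma$ is a Hall triple system. Then $J(\Gamma)$ is the quotient of $M(\Gamma)$ by the linear span of the elements $\sum_{x\in\ell}x-\sum_{x\in\ell'}x$, where $\ell,\ell'$ are central lines of one non-affine subspace with $81$ points generated by four points.
\item $\Gamma=\Wr(T,I)$, with $|I|\ge4$ and $T$ a group of exponent dividing $3$. Then $J(\Gamma)\cong H(P\otimes_{\FF[T]}R_T)$, where $R_T=\FF[T]/(1+t+t^2\mid t\ne1)$ and $P\subseteq\FF[T]^{(I)}$ consists of the vectors of total augmentation $0$.
\item $\overline\Gamma$ is a standard space, with root module $\Lambda$ over $\OO$, where $\OO$ is $\ZZ$, the Eisenstein integers, the Hurwitz integers or $\FF_3$. Then
\[ J(\Gamma)\cong H\bigl(\FF\otimes(\Lambda\perp W(\Gamma))\bigr) \]
for an explicit $\OO/3\OO$-module $W(\Gamma)$ with the zero form. Every such module occurs.
\end{compactenum}
\item Outside case {\rm(ii)(a)}, every Jordan quotient of $M(\Gamma)$ is special. In case {\rm(ii)(a)} this fails: the Jordan algebra of the affine space with $27$ points is exceptional.
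\end{compactenum}
\end{introthm}

In case (ii)(a) we obtain a presentation of $J(\Gamma)$ as a vector space, but no general dimension formula; Hall triple systems themselves are not classified. In the other cases, the main step is a converse to the construction of Jordan algebras from projection matrices in \cite{DMR}: every Jordan quotient arises from a root system, provided that the coordinates may lie in an arbitrary associative algebra with involution. No computer calculations are used.

Sections~\ref{s:geo} and~\ref{s:alg} contain the geometric and algebraic preliminaries. Section~\ref{s:coord} proves the converse just mentioned, which reduces the problem to finding universal root systems. We construct these in Section~\ref{s:univ}. Hall triple systems need a different method and are treated in Section~\ref{s:hall}. In Section~\ref{s:class} we use the Cuypers--Hall classification to show that $J(\Gamma)=0$ for all remaining spaces.

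\section{Fischer spaces and their reductions}\label{s:geo}

Our reference for Fischer spaces is \cite[Section 18]{A}. Lines have three points, and two intersecting lines generate a dual affine plane of order $2$ or the affine plane $\mathcal P_3$ of order $3$. For distinct points we write $x\sim y$ if they are collinear and $x\perp y$ otherwise. If $x\sim y$, then $x\wedge y$ is the third point of their line, and we put $x\wedge x=x$. The automorphism $\tau_x$ maps $y$ to $x\wedge y$ if $y\sim x$, and fixes all other points. In a connected space these automorphisms generate a transitive group. A \emph{Hall triple system} is a Fischer space in which any two distinct points are collinear.

Call $x$ and $x'$ \emph{equivalent} if $x^\perp=x'^\perp$; this is the relation $\theta$ of \cite{H93,CH}. Distinct equivalent points are collinear. Since each $\tau_y$ preserves equivalence, $\wedge$ is defined on the classes $\bar x$. They form a Fischer space $\overline\Gamma$, the \emph{reduction} of $\Gamma$, in which $\bar x\perp\bar y$ if and only if $x\perp y$. We call $\Gamma$ \emph{reduced} if all classes are singletons. Thus $\overline\Gamma$ is always reduced, and for connected $\Gamma$ it is a point exactly when $\Gamma$ is a Hall triple system.

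\begin{example}\label{ex:spaces}
\begin{compactenum}
\item We write $\rt A(I)$ and $\rt D(I)$ for the Fischer spaces of the root systems $\{e_i-e_j\}$ and $\{\pm e_i\pm e_j\}$, where $i\neq j$ run over a set $I$ with at least $2$, respectively $4$, elements. For $|I|=n$ these are $\rt A_{n-1}$ and $\rt D_n$. The spaces $\rt E_6,\rt E_7,\rt E_8$ are defined likewise. They are also the spaces of $O_6^-(2)$, $Sp_6(2)$ and $O_8^+(2)$.
\item Let $T$ be a group of exponent dividing $3$. The \emph{wreath space} $\Wr(T,I)$ has points $t_{ij}=(t^{-1})_{ji}$, for $t\in T$ and distinct $i,j\in I$. Its lines are $\{s_{ij},t_{jk},(st)_{ik}\}$ for distinct $i,j,k$, and $\{s_{ij},t_{ij},(st^{-1}s)_{ij}\}$ for $s\ne t$; see \cite[Section 8]{H93}. We have $\Wr(1,I)=\rt A(I)$, and $\Wr(C_3,I)=\mathcal P_3$ if $|I|=3$.
\item Let $X$ be an $\FF_3$-space with a symmetric bilinear form $h$. The points of $\Gamma(X)$ are the reflections in the vectors $v$ with $h(v,v)=2$. We call $X$ \emph{large} if it is nondegenerate and has dimension at least $7$ (possibly infinite), or dimension $6$ and Witt index $3$. The other nondegenerate spaces of dimension at least $5$ give $\rt E_6$ and two spaces $\rt K_5$ and $\rt K_6$, with $45$ and $126$ points. The space $\rt K_5$ is also that of $SU_4(2)$.
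\item The space $\rt Q_5$ of $SU_5(2)$ consists of the $165$ isotropic points of the unitary space $\FF_4^5$. If $r$ is one of them, the $36$ points $x\perp r$ form a subspace $\rt Q_4$.
\end{compactenum}
\end{example}

A \emph{claw} $(y;x_1,x_2,x_3)$ consists of points with $y\sim x_i$ for all $i$ and $x_i\perp x_j$ for $i\ne j$. It generates a subspace $\rt D_4$, which has a unique point $x_4$ with $x_4\perp x_1,x_2,x_3$. We call a connected space with more than one point \emph{rich} if every pair $y\sim x_1$ extends to a claw.

\begin{definition}\label{def:standard}
The \emph{standard} spaces are $\rt D(I)$, $\rt E_6$, $\rt E_7$, $\rt E_8$, $\rt K_5$, $\rt K_6$, $\rt Q_4$, $\rt Q_5$, and $\Gamma(X)$ for large $X$.
\end{definition}

Standard spaces are reduced. They are rich, because each contains a claw and has a line-transitive automorphism group.

We need the following part of the classification. The list is \cite[Theorem 5.3]{HS}, with the non-reduced types omitted. A prefix $2^{\bullet h}$ or $4^{\bullet h}$ means that the space maps onto the space of the quotient group with fibres of size $2^h$ or $4^h$, and that two points are collinear exactly when their images are \cite[Section 4]{HS}.

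\begin{theorem}[\cite{CH}]\label{th:CH}
Finitely generated Fischer spaces are finite. A finite reduced connected Fischer space with more than one point has one of the following types:
\begin{compactenum}
\item $2^{\bullet h}{:}\Sym(m)$ with $m\ge4$, which is $\rt A_{m-1}$ for $h=0$ and $\rt D_m$ for $h=1$;
\item $4^{\bullet h}{:}3^{\bullet1}{:}\Sym(m)$ with $m\geq4$, or $4^{\bullet h}{:}(3\cdot{}^+\Omega_6^-(3))$, where $h\ge1$;
\item $2^{\bullet h}{:}Sp_{2m}(2)$ or $2^{\bullet h}{:}O^\epsilon_{2m}(2)$, with $m\ge3$ and $(m,\epsilon)\ne(3,+)$;
\item $4^{\bullet h}SU_m(2)'$, with $m\ge3$ and $(h,m)\ne(0,3)$;
\item $\Gamma(X)$, with $X$ nondegenerate of dimension at least $5$;
\item $Fi_{22}$, $Fi_{23}$, $Fi_{24}$, $P\Omega_8^+(2){:}\Sym(3)$ or $P\Omega_8^+(3){:}\Sym(3)$.
\end{compactenum}
\end{theorem}

The next lemma is a version of the recognition of wreath products in \cite{H93}.

\begin{lemma}\label{l:wreath}
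If $\overline\Gamma\cong\rt A(I)$ with $|I|\ge4$, then $\Gamma\cong\Wr(T,I)$ for some $T$.
\end{lemma}
\begin{proof}
Let $\Gamma_{ij}$ be the class over $\{i,j\}$. Fix $o\in I$, choose points $1_{oi}\in\Gamma_{oi}$, and put $1_{ij}=1_{oi}\wedge1_{oj}$. Since $1_{ij}\perp1_{ok}$, these points form a subspace $\rt A(I)$. Its involutions $\tau$ define an action of the finitary symmetric group on $\Gamma$. The stabiliser of the ordered pair $(1,2)$ acts trivially on $T=\Gamma_{12}$, so we may put $t_{g(1)g(2)}=g(t)$.

Define a product on $T$ by $s_{ij}\wedge t_{jk}=(st)_{ik}$. It has unit $1$, and it is associative because the involutions of $r_{12}$ and $t_{34}$ commute. If $t_{12}=t'_{21}$, then $(t't)_{23}=t_{12}\wedge t_{13}=1_{23}$. Hence $T$ is a group and $t'=t^{-1}$. Applying the involution of $s_{12}$ to $t_{12}=t_{13}\wedge1_{23}$ gives
\[ s_{12}\wedge t_{12}=(s^{-1}t)_{23}\wedge s_{13}=(st^{-1}s)_{12}. \]
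This is symmetric in $s$ and $t$, so $s^3=1$.
\end{proof}

\section{Matsuo algebras, hermitian modules and root systems}\label{s:alg}

Throughout, $\ch(\FF)\ne2$. We write $a\cdot b$ for the product in a Matsuo or Jordan algebra, and $a\circ b=2a\cdot b$. For an associative algebra $A$, the Jordan algebra $A^+$ has $a\circ b=ab+ba$. A Jordan algebra is \emph{special} if it embeds in some $A^+$, and \emph{exceptional} otherwise.

The algebra $M(\Gamma)$ has basis $\Gamma$. Its product and its Frobenius form are given by
\[
x\cdot y=\begin{cases}x&\text{if }x=y,\\0&\text{if }x\perp y,\\ \frac14(x+y-x\wedge y)&\text{if }x\sim y,\end{cases}
\qquad
(x,y)=\begin{cases}1&\text{if }x=y,\\0&\text{if }x\perp y,\\ \frac14&\text{if }x\sim y.\end{cases}
\]
For a point $x$ put $U_xa=2x\cdot(x\cdot a)-x\cdot a$. Checking on the basis gives
\begin{equation}\label{e:U}
U_xa=(x,a)x,\qquad \tau_xa=a-4x\cdot a+4U_xa.
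\end{equation}
This has the following well-known consequence.

\begin{lemma}\label{l:rad}
If $\Gamma$ is connected, then every proper ideal of $M(\Gamma)$ lies in the radical of the form. In particular, it contains no point.
\end{lemma}
\begin{proof}
By \eqref{e:U}, an ideal not in the radical contains a point and is stable under all $\tau_x$.
\end{proof}

Let $e$ be an idempotent of a Jordan algebra $J$, with Peirce spaces $J_1,J_{1/2},J_0$. For $m,n\in J_{1/2}$ write $m\circ n=\alpha_1(m,n)+\alpha_0(m,n)$, with $\alpha_i(m,n)\in J_i$. For $i\in\{0,1\}$, $a,b\in J_i$ and $m,n,p\in J_{1/2}$, we have the Peirce identities \cite[Section III.1]{J}
\begin{gather}
(a\circ b)\circ m=a\circ(b\circ m)+b\circ(a\circ m),\label{e:P1}\\
a\circ\alpha_i(m,n)=\alpha_i(a\circ m,n)+\alpha_i(m,a\circ n),\qquad
\alpha_{1-i}(a\circ m,n)=\alpha_{1-i}(m,a\circ n),\label{e:P2}\\
\textstyle\sum_{\rm cyc}\alpha_1(m,n)\circ p=\sum_{\rm cyc}\alpha_0(m,n)\circ p.\label{e:P3}
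\end{gather}

Let $R$ be a unital associative ring with involution $*$, and put $\UU(R)=\{u\mid uu^*=u^*u=1\}$. A \emph{hermitian module} is a right $R$-module $V$ with a biadditive form satisfying $h(v,wr)=h(v,w)r$ and $h(w,v)=h(v,w)^*$. It need not be free, and its radical $\Rad V=V^\perp$ need not vanish.

Suppose that $R$ is an $\FF$-algebra and $*$ is $\FF$-linear. Let $\overline V$ be $V$ with the left action $rw=wr^*$, and write $vw^*$ for $v\otimes w\in A(V)=V\otimes_R\overline V$. The rules
\[ (vw^*)(v'w'^*)=v\,h(w,v')\,w'^*,\qquad (vw^*)^*=wv^*,\qquad (vw^*)u=v\,h(w,u) \]
make $A(V)$ an associative algebra with involution acting on $V$. Its symmetric elements form the Jordan algebra $H(V)$. As a vector space, $H(V)$ is generated by the bilinear symbols $[v,w]=vw^*+wv^*$, subject only to $[v,w]=[w,v]$ and $[vr,w]=[v,wr^*]$. Its product is given by
\begin{equation}\label{e:prod}
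a\circ[v,w]=[av,w]+[v,aw]\qquad(a\in H(V)).
\end{equation}
Note that an element of $H(V)$ which annihilates $V$ annihilates $A(V)$ on both sides.

The next definition extends the star-closed line systems of \cite{CGSS} to arbitrary coordinates.

\begin{definition}
A \emph{root system} for $\Gamma$ is a hermitian module $V$ over $R$, together with a set $v_x\UU(R)\subseteq V$ of \emph{roots over $x$} for each point $x$, such that:
\begin{compactenum}
\item the roots generate $V$, and $h(v_x,v_x)=2$;
\item if $x\perp y$, then $h(v_x,v_y)=0$;
\item if $x\sim y$, then $h(v_x,v_y)\in\UU(R)$ and $v_y-v_xh(v_x,v_y)$ is a root over $x\wedge y$.
\end{compactenum}
It is an \emph{$\FF$-root system} if $R$ is a nonzero $\FF$-algebra and $*$ is $\FF$-linear. A \emph{morphism} of $\FF$-root systems is a homomorphism $\rho\colon R\to R'$ of unital algebras with involution, together with a $\rho$-semilinear map $f\colon V\to V'$ such that $h'(fv,fw)=\rho(h(v,w))$ and $f(v_x)$ is a root over $x$.
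\end{definition}

The reflection $S_x\colon v\mapsto v-v_xh(v_x,v)$ is an isometry, and it maps roots over $y$ to roots over $\tau_xy$. We write $G$ for the group generated by the $S_x$. For an $\FF$-root system, the axioms show that
\[ x\mapsto p_x=\tfrac12v_xv_x^* \]
is a nonzero homomorphism $M(\Gamma)\to H(V)$. A morphism induces a homomorphism $H(V)\to H(V')$ respecting the $p_x$.

\begin{definition}
An $\FF$-root system for a connected space is \emph{tight} if the algebra $R$ is generated by the $h(a,b)$, with $a,b$ in one $G$-orbit of roots. It is \emph{universal} if it is tight and has a morphism to every $\FF$-root system for the same space.
\end{definition}

Any two orbits differ by an element of $\UU(R)$, so the choice of orbit is irrelevant.

\begin{lemma}\label{l:local}
The following hold in any $\FF$-root system.
\begin{compactenum}
\item If $a,b$ are roots over $x\sim y$ with $h(a,b)=-1$, then $a+b$ is a root over $x\wedge y$, and $S_xS_ya=b$.
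\item Let $a,b,c$ be roots over pairwise collinear points $x,y,z$, with $h(a,b)=h(a,c)=-1$ and $h(b,c)=-t$. Then $t=1$ if $z=x\wedge y$, $t=-1$ if $z\perp x\wedge y$, and $1+t+t^2=0$ if $z\sim x\wedge y$.
\item Let $(y;x_1,x_2,x_3)$ be a claw, with roots $b,a_1,a_2,a_3$ such that $h(a_i,b)=1$. Then $2b=a_1+a_2+a_3+a_4$ for a root $a_4$ over $x_4$.
\end{compactenum}
\end{lemma}
\begin{proof}
Part (i) is immediate. In (ii), if $z=x\wedge y$ then $c=-a-b$. Otherwise $h(a+b,c)=-1-t$ is zero or unitary, respectively. In (iii), $S_yS_{x_1}S_{x_2}S_{x_3}b=2b-a_1-a_2-a_3$ is a root perpendicular to $a_1,a_2,a_3$.
\end{proof}

\begin{lemma}\label{l:fibre}
Let $V$ be an $\FF$-root system for $\Gamma$, and suppose that $\overline\Gamma$ is rich. If $a,a'$ are roots over distinct equivalent points $x,x'$, with $h(a,a')=-1$, then $\ch(\FF)=3$ and $a-a'\in\Rad V$. Consequently $V/\Rad V$ is a root system for $\overline\Gamma$.
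\end{lemma}
\begin{proof}
Let $y\sim x$ with $\bar y\ne\bar x$, and let $b$ be the root over $y$ with $h(a,b)=1$. Lifting a claw from $\overline\Gamma$, we obtain $2b=a+a_2+a_3+a_4$, where the $a_i$ lie over points of $x^\perp=x'^\perp$. Thus $h(a',b)=-\frac12$. This element must be unitary, so $\ch(\FF)=3$ and $h(a',b)=1=h(a,b)$. Hence $a-a'$ is perpendicular to all roots over points outside $\bar x$, and these roots generate $V$.
\end{proof}

\section{Coordinatization of Jordan quotients}\label{s:coord}

In this section we show that $J(\Gamma)$ can be read off from a universal root system; see Corollary~\ref{c:univ}.

\begin{lemma}\label{l:span}
Let $V$ be a tight $\FF$-root system for a connected space containing $\rt A_3$. Then the $p_x$ span $H(V)$.
\end{lemma}
\begin{proof}
Let $J'$ be the subalgebra spanned by the $p_x$. The subspace $\rt A_3$ provides orthonormal vectors $u_1,u_2,u_3$ such that the $u_i\pm u_j$, $i\neq j$, are roots. So $J'$ contains every $[u_i,u_j]$. Put $V_i=u_iR$ and $V_0=\{u_1,u_2,u_3\}^\perp$. The spaces $[V_k,V_l]$ are the Peirce spaces for the idempotents $u_iu_i^*$, and $J'$ is the sum of its intersections with them.

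Let $V_k'=\{v\in V_k\mid[v,u_i]\in J'\}$, where $i\in\{1,2,3\}\setminus\{k\}$. This is independent of $i$, since $[v,u_i]\circ[u_i,u_j]=[v,u_j]$ for distinct $i,j,k$. If $a\in J'\cap[V_k,V_l]$ and $v\in V'_k$, choose $i\notin\{k,l\}$; then $[av,u_i]=a\circ[v,u_i]\in J'$. Hence $\bigoplus V'_k$ is stable under $J'$, and so under $G$. It therefore contains the $\FF$-span $V''$ of the orbit of $u_1-u_2$.

For $a,b$ in this orbit, reflecting $b$ in $a$ shows that $a\,h(a,b)\in V''$. Applying $G$ gives $V''h(a,b)\subseteq V''$. By tightness $V''$ is an $R$-submodule, so $V''=V$ and $V_k'=V_k$. Finally, for $v\in V_k$, $w\in V_l$ and $i\notin\{k,l\}$, the element $[v,w]$ is a Peirce component of $[v,u_i]\circ[w,u_i]\in J'$.
\end{proof}

We use three classical facts from \cite[Chapter III]{J}, all valid in arbitrary dimension.
\begin{compactitem}
\item A unital Jordan algebra with a unital subalgebra $H_3(\FF)$ is isomorphic to $H_3(R)$, for an alternative algebra $R$ with involution, by a map that is the identity on $H_3(\FF)$. This is the Strong Coordinatization Theorem.
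\item The algebra $H_3(R)$ is special if and only if $R$ is associative.
\item For associative $R$, the algebra $\Mat_3(R)$ is generated by $H_3(R)$, and every homomorphism $H_3(R)\to A^+$ extends to an associative homomorphism $\Mat_3(R)\to A$.
\end{compactitem}

For the rest of this section, $\Gamma$ is a connected space which \emph{either contains a claw or equals $\Wr(T,I)$ with $|I|\ge4$}, and $J$ is a nonzero Jordan quotient of $M(\Gamma)$. Fix a subspace $\rt A_3$. In the first case we take it inside a subspace $\rt D_4$, and in the second we take the points $1_{ij}$ with $i,j\in\{1,2,3,4\}$. The simple algebra $M(\rt A_3)\cong H_3(\FF)$ embeds in $J$. Let $e$ be its unit, and let $J_1,J_{1/2},J_0$ be the Peirce spaces of $e$.

\begin{lemma}\label{l:assoc}
The algebra $J_1$ is special.
\end{lemma}
\begin{proof}
Suppose first that $\Gamma$ contains a claw. By \eqref{e:P2}, the values of $\alpha_1$ span an ideal $\mathfrak a$ of $J_1$. By Lemma~\ref{l:rad}, the natural surjection $M(\rt D_4)\to H_4(\FF)$ factors through the image of $M(\rt D_4)$ in $J$. Choose $m\in J_{1/2}$ in this image which maps to $[u_1,u_4]$. Then $\alpha_1(m,m)$ maps to $2u_1u_1^*$. So $U_x\alpha_1(m,m)$ is a nonzero multiple of $x$, for the point $x$ with root $u_1-u_2$. Hence $\mathfrak a$ contains $H_3(\FF)$, and in particular $e$. If $a\in J_1$ annihilates $J_{1/2}$, then $a\circ\mathfrak a=0$ by \eqref{e:P2}, so $a=0$. Thus \eqref{e:P1} embeds $J_1$ in $\End(J_{1/2})^+$.

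Now let $\Gamma=\Wr(T,I)$, and put $x=1_{12}$ and $y=1_{34}$. We may extend scalars so that $\sqrt2\in\FF$. Then $M(\rt A_3)$ can be identified with $H_3(\FF)$ so that $x,y,e-x-y$ are the diagonal matrix units. Accordingly $J_1=H_3(C)$ for an alternative algebra $C$, and we must show that $C$ is associative. The off-diagonal Peirce space $C[12]=(1-\tau_x)(1-\tau_y)J$ is spanned by the elements
\[ c(r)=r_{13}-r_{23}-r_{14}+r_{24}\qquad(r\in T). \]
Extend $c$ linearly to $\FF[T]$. For $s\ne1$ we have $U_xs_{12}=\frac14x$. So \eqref{e:P1}, applied to the idempotent $y$, gives $x\circ(s_{12}\circ c(r))=\frac14c(r)$. In $M(\Gamma)$ the left side is $\frac12c(r)+\frac14c(sr+s^{-1}r)$. Therefore $c$ factors through
\[ R_T=\FF[T]/(1+s+s^2\mid s\ne1). \]

The element $g=1_{13}+1_{14}-1_{23}-1_{24}$ is a scalar multiple of $1[13]$. By the Peirce rules, the operator $L_s\colon m\mapsto16(1-\tau_x)(s_{12}\cdot(g\cdot m))$ on $C[12]$ involves only the component of $s_{12}$ in $C[13]$, and it is left multiplication by an element of $C$. Put $b(r)=r_{13}+r_{23}-r_{14}-r_{24}$. Direct calculation in $M(\Gamma)$ gives
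\begin{gather*}
4g\cdot c(1)=2b(1),\qquad 4g\cdot c(r)=b(r)-b(r^{-1})-b(1)+2(r_{34}-r_{43})\quad(r\ne1),\\
4(1-\tau_x)(s_{12}\cdot b(r))=c(s^{-1}r)-c(sr).
\end{gather*}
Since $r-r^{-1}-1=2r$ in $R_T$ for $r\ne1$, we get $L_sc(r)=2c((s^{-1}-s)r)$ for all $r$.

Identify $C[12]$ with $C$, and rescale $c$ so that $c(1)=1$. The elements $1$ and $s^{-1}-s$ span $R_T$. Hence for each $a\in R_T$ there is $a'\in C$ with $a'c(r)=c(ar)$ for all $r$. Taking $r=1$ gives $a'=c(a)$. So $C$ is a homomorphic image of the associative algebra $R_T$.
\end{proof}

\begin{theorem}\label{th:coord}
There are an $\FF$-root system $V$ for $\Gamma$ and a surjective homomorphism $\varphi\colon H(V)\to J$ such that $\varphi(p_x)=x$ for all points $x$. The kernel of $\varphi$ annihilates $V$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:assoc}, $J_1=H(Y)$, where $Y$ has an orthonormal basis $u_1,u_2,u_3$ over an associative algebra $R$. By \eqref{e:P1}, $J_{1/2}$ is a unital module over $A(Y)=\Mat_3(R)$. So $J_{1/2}=Y\otimes_R\overline W$ for some right $R$-module $W$. Write $[u,w]$ for $u\otimes w$, so that $a\circ[u,w]=[au,w]$ for $a\in J_1$.

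\emph{The form on $W$.} Define $h(w,w')\in R$ by $\alpha_1([u_1,w],[u_2,w'])=[u_1h(w,w'),u_2]$. We claim that
\begin{equation}\label{e:a1}
\alpha_1([u,w],[u',w'])=[u\,h(w,w'),u']\qquad\text{for all }u,u'\in Y.
\end{equation}
By \eqref{e:P2} and \eqref{e:prod}, the difference $D(u,u')$ of the two sides satisfies
\[ a\circ D(u,u')=D(au,u')+D(u,au')\qquad(a\in J_1). \]
Let $i,j,k$ be distinct. Taking $a=[u_kt,u_i]$ shows that $D(u_ir,u_js)=0$ implies $D(u_ktr,u_js)=0$, and the same holds in the second argument. Starting from $D(u_1,u_2)=0$, we obtain $D(u_ir,u_js)=0$ whenever $i\ne j$. Now $a=[u_i,u_j]$ gives $D(u_ir,u_is)=-D(u_jr,u_js)$. As there are three indices, these values vanish too. This proves \eqref{e:a1}. Since $\alpha_1$ is symmetric and $[u,wr]=[ur^*,w]$, it follows that $h$ is a hermitian form. Put $V=Y\perp W$.

\emph{The homomorphism.} Put $q(w,w')=\alpha_0([u_1,w],[u_1,w'])$. By \eqref{e:P2}, we have $\alpha_0(am,n)=\alpha_0(m,a^*n)$ for all $a\in A(Y)$. Therefore
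\begin{equation}\label{e:a0}
\alpha_0([u,w],[u',w'])=q(w\,h(u,u'),w'),\qquad q(wr,w')=q(w,w'r^*).
\end{equation}
Define $\varphi$ on $H(V)=H(Y)\oplus[Y,W]\oplus H(W)$ as the identity on the first two summands, and by $[w,w']\mapsto q(w,w')$ on the third. Products with a factor in $H(Y)$ are preserved by construction. Products of two elements of $[Y,W]$ are preserved by \eqref{e:a1} and \eqref{e:a0}. Applying \eqref{e:P3} to $[u_i,w]$, $[u_i,w']$ and $[u_j,w'']$, with $i\ne j$, gives
\begin{equation}\label{e:act}
q(w,w')\circ[u_j,w'']=[u_j,\;w\,h(w',w'')+w'h(w,w'')].
\end{equation}
This deals with $H(W)\circ[Y,W]$. The first identity of \eqref{e:P2}, for $i=0$, then deals with $H(W)\circ H(W)$. So $\varphi$ is a homomorphism.

The image of $\varphi$ is an ideal by \eqref{e:P2}, so it is $J$ by Lemma~\ref{l:rad}. The kernel lies in $H(W)$, and it annihilates $V$ by \eqref{e:act}.

\emph{The roots.} It follows that $J$ acts on $V$ by self-adjoint operators. Let $P_x$ be the operator of the point $x$. Then $S_x=1-2P_x$ is an isometry, and \eqref{e:U} gives
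\[ P_xP_yP_x=(x,y)P_x,\qquad S_xP_yS_x=P_{\tau_xy}. \]
For $x\in\rt A_3$, the operator $P_x$ is induced by $p_x=\frac12v_xv_x^*$ for a vector $v_x$ of norm $2$. By transitivity the same holds for every point, and $P_x$ determines $v_x$ up to $\UU(R)$. If $x\perp y$, then $P_x$ and $P_y$ both commute and anticommute, so $h(v_x,v_y)=0$. If $x\sim y$, the first displayed relation shows that $h(v_x,v_y)$ is unitary, and the second that $S_xv_y\in v_{x\wedge y}\UU(R)$. The $v_x$ generate $V$ because $H(V)V=V$. So $V$ is a root system.

Finally, the idempotents $\varphi(p_x)$ and $x$ act in the same way on $V$. Their difference therefore annihilates $J$, and squaring shows that they are equal.
\end{proof}

\begin{corollary}\label{c:univ}
Let $\Gamma$ be as above. Then every Jordan quotient of $M(\Gamma)$ is special. If $\Gamma$ has no $\FF$-root system, then $J(\Gamma)=0$. If it has a universal one $V_0$, then $J(\Gamma)\cong H(V_0)$.
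\end{corollary}
\begin{proof}
In Theorem~\ref{th:coord}, $\ker\varphi$ is an ideal of $A(V)$, so $J$ embeds in $(A(V)/\ker\varphi)^+$. The second claim is immediate. For the third, the natural map $J(\Gamma)\to H(V_0)$ is onto by Lemma~\ref{l:span}. Applying the theorem to $J=J(\Gamma)$ gives a left inverse $H(V_0)\to H(V)\to J(\Gamma)$.
\end{proof}

\section{Construction of universal root systems}\label{s:univ}

\subsection{Wreath spaces}

Give $\FF[T]$ and $R_T$ the involution $t^*=t^{-1}$. In the free $\FF[T]$-module with orthonormal basis $(e_i)_{i\in I}$, let $P$ be the submodule spanned by all differences $e_is-e_jt$. Put $V_T=P\otimes_{\FF[T]}R_T$.

\begin{theorem}\label{th:wreath}
If $|I|\ge4$, then $J(\Wr(T,I))\cong H(V_T)$.
\end{theorem}
\begin{proof}
Suppose that $R_T\ne0$, and take $e_it-e_j$ as a root over $t_{ij}$. For $s\ne t$, the inner product $1+s^{-1}t$ of the roots over $s_{ij}$ and $t_{ij}$ is unitary in $R_T$. The identities
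\begin{align*}
(e_jt-e_k)+(e_is-e_j)t&=e_ist-e_k,\\
(e_it-e_j)-(e_is-e_j)(1+s^{-1}t)&=-(e_ist^{-1}s-e_j)s^{-1}t
\end{align*}
in $P$ show that $V_T$ is a root system. The roots $e_1t-e_2$ all have inner product $-1$ with $e_2-e_3$. So they lie in one orbit, and $V_T$ is tight.

By Corollary~\ref{c:univ}, it remains to show that any $\FF$-root system $V$ over $R$ receives a morphism from $V_T$; this also shows that there is none when $R_T=0$. Fix $o\in I$ and put $b_o=0$. By Lemma~\ref{l:local}(ii), there are roots $b_i$ over $1_{io}$ with $h(b_i,b_j)=1$ for distinct $i,j\neq o$. Then $b_i-b_j$ is a root over $1_{ij}$.

Let $v_{ij}(t)$ be the root over $t_{ij}$ with $h(b_k-b_j,v_{ij}(t))=1$ for one, and hence every, $k\notin\{i,j\}$. The reflections in the $b_k-b_l$ act on these roots by permuting the indices. So
\[ \rho(t)=h(b_i-b_k,v_{ij}(t))\in\UU(R) \]
does not depend on $i,j,k$. For distinct $i,j,k,l$, the root $v_{il}(s)=v_{ij}(s)+b_j-b_l$ is perpendicular to $v_{jk}(t)$. Hence
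\begin{equation}\label{e:wr}
h(v_{ij}(s),v_{jk}(t))=-\rho(t),
\end{equation}
and $v_{ij}(s)\rho(t)+v_{jk}(t)$ is a root over $(st)_{ik}$. Pairing it with $b_l-b_k$ and $b_i-b_l$ gives
\[ v_{ij}(s)\rho(t)+v_{jk}(t)=v_{ik}(st),\qquad\rho(st)=\rho(s)\rho(t). \]
For $t\ne1$ the element $h(b_i-b_j,v_{ij}(t))=1+\rho(t)$ is unitary. So $\rho$ induces a homomorphism $R_T\to R$.

For $i\ne j$ put $d(e_is,e_jt)=v_{ij}(st^{-1})\rho(t)$. Then $d(\xi,\eta)+d(\eta,\zeta)=d(\xi,\zeta)$ whenever the three indices are distinct. In a complete multipartite graph with at least three parts, the triangles generate all cycles. So there is a linear map $f\colon P\to V$ with $f(\xi-\eta)=d(\xi,\eta)$. It is $\rho$-semilinear and thus factors through $V_T$. By \eqref{e:wr}, it preserves the inner products of roots with different index pairs. This suffices, because every root is a sum of two roots with other index pairs.
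\end{proof}

\begin{lemma}\label{l:RT}
\begin{compactenum}
\item Let $\ch(\FF)\ne3$. If $|T|=3$, then $R_T=\FF[x]/(x^2+x+1)$ and $V_T=R_T^{(I)}$. If $|T|>3$, then $R_T=0$.
\item Let $\ch(\FF)=3$, and let $L$ be the Lie ring of $T/[T,T,T]$ under the Baer correspondence. Then $R_T\cong\FF\oplus(\FF\otimes L)$, where $ab=\frac12[a,b]$ and $a^*=-a$ for $a,b\in L$.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) The first claim holds because $\FF[C_3]=\FF\times R_T$. If $|T|>3$, then $T$ has a subgroup $B\cong C_3^2$. The element sums of its four subgroups of order $3$ add up to $3+\sum_{b\in B}b$, so $3=0$ in $R_T$.

(ii) Since $t+t^*=2$, the augmentation ideal $N$ of $R_T$ consists of skew elements. Hence $ab=-(ab)^*=-ba$ on $N$. Then $abc=-c(ab)=-abc$, so $N^3=0$. Thus $1+N$ has class at most $2$, and its Baer Lie ring is $N$. The map $T\to1+N$ therefore induces a homomorphism $\FF\oplus(\FF\otimes L)\to R_T$. Its inverse sends $t\in T$ to $1+\bar t$, where $\bar t$ is the image of $t$ in $L$.
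\end{proof}

\subsection{Standard spaces}\label{ss:standard}

We attach to each standard space $\Delta$ a root system $\Lambda$ over a ring $\OO$, its \emph{root module}. For finite $\Delta$, we also give a generating set of points whose roots form an $\OO$-basis of $\Lambda$.

For $\rt D(I)$ and $\rt E_n$, we take the root lattice over $\OO=\ZZ$, with the simple roots as generators in the finite case.

For $\Gamma(X)$, we take $\Lambda=X$ and $\OO=\FF_3$. The space $X$ contains a $5$-space of type $\rt K_5$, and $\rt K_5$ is generated by five points, as recalled below. Let $Y$ be nondegenerate of finite dimension at least $5$, and let $z\perp Y$ be nonsingular. Then $\Gamma(Y\perp\la z\ra)$ is generated by $\Gamma(Y)$ and one point $y+z$ with $y\ne0$. Indeed, the reflections of $\Gamma(Y)$ generate a group containing $\Omega(Y)$, which is transitive on the nonzero vectors of each norm. If $z$ is itself a point, it lies on the line through $y+z$ and $-y+z$. Induction now gives the required basis.

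The spaces $\rt K_5$ and $\rt K_6$ are those of the complex reflection groups $G_{33}$ and $G_{34}$ \cite{Cox,C76}. The group $G_{33}$ is generated by five reflections. Their diagram is a triangle $a,b,d$ generating $\mathcal P_3$, with one pendant node at $b$ and one at $d$. For $G_{34}$, one of the two tails is extended by a further node.

The space $\rt Q_5$ is that of the quaternionic reflection group $W(U)\cong2\times SU_5(2)$ of rank $5$ \cite{C80}. To find generators, write $r^\perp=Y\perp\la r\ra$ in $\FF_4^5$. Choose $a,b,d$ generating the affine plane of isotropic points of $Y$, and put $c=b+r$. The group $SU_3(2)'$ of this plane contains the scalars of $Y$, so $a,b,c,d$ generate $\rt Q_4$. The transvections of $\rt Q_4$ generate a group containing the unipotent radical $2^{1+6}$ of the stabiliser of $r$, which is transitive on the $128$ points collinear with $r$. Hence $\rt Q_4$ and any of these points generate $\rt Q_5$. We take such a point $p$ perpendicular to $a,c,d$; it is a pendant node at $b$.

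In these last four diagrams, the edges other than $bd$ and $cd$ form a tree. In \emph{any} $\FF$-root system we may normalise the inner products along this tree to $-1$. Denote the roots by the same letters as the points, and write $h(b,d)=-s$ and, for $\rt Q_4$ and $\rt Q_5$, $h(c,d)=-t$. Then
\begin{equation}\label{e:hur}
1+s+s^2=0,\qquad 1+t+t^2=0,\qquad s^*t+t^*s=0.
\end{equation}
The first two relations come from Lemma~\ref{l:local}(ii). For the third, $a+b+c$ is a root over a point collinear with $d$, so $1+s+t$ is unitary.

The first relation defines the Eisenstein integers. The three relations together define the Hurwitz integers. Indeed, the ring they define is spanned by $1,s,t,st$, and it maps onto the Hurwitz order by $s,t\mapsto\frac12(-1+i\pm(j+k))$. Let $\OO$ be the ring in question, and let $\Lambda$ be the $\OO$-span of the normalised generating roots in the complex or quaternionic reflection representation. The roots lying in $\Lambda$ form a root system over $\OO$.

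The Gram determinants of $\rt D_n,\rt E_6,\rt E_7,\rt E_8,\rt K_5,\rt K_6$ are $4,3,2,1,2,1$. For $\rt Q_4$ and $\rt Q_5$, orthogonalising $b,c,a,d,p$ gives the norms $2,2,1,\frac12,\frac12$. So all these forms are nondegenerate over $\FF$ when $\ch(\FF)\ne3$.

\begin{theorem}\label{th:standard}
Let $\Delta$ be standard. If $\OO=\FF_3$ and $\ch(\FF)\ne3$, then $\Delta$ has no $\FF$-root system, and $J(\Delta)=0$. Otherwise $\FF\otimes\Lambda$ is universal, and $J(\Delta)\cong H(\FF\otimes\Lambda)$.
\end{theorem}
\begin{proof}
Tightness follows from Lemma~\ref{l:local}(i). Let $V$ be an $\FF$-root system over $R$, and suppose first that $\Delta$ is finite. It suffices to find $\rho\colon\OO\to R$ and roots over the generators whose Gram matrix is the image of the one in $\Lambda$. The resulting map on $\Lambda$ intertwines the generating reflections, so it is a morphism. For $\rt D_n$ and $\rt E_n$ the diagram is a tree, and there is nothing more to prove. For $\rt K_n$ and $\rt Q_n$ we use \eqref{e:hur}.

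Let $\Delta=\Gamma(X)$. As $X$ is large, it contains a subspace $Y\perp\la w\ra$, where $Y$ has an orthonormal basis of four vectors and $w\ne0$ is singular. The space $\Sigma=\Gamma(Y\perp\la w\ra)$ is not reduced, and its reduction is $\rt D_4$. So $\ch(\FF)=3$ by Lemma~\ref{l:fibre}.

We claim that the parameter $t$ of a triangle, as in Lemma~\ref{l:local}(ii), is the same in $V$ as in $X$. Only triangles generating $\mathcal P_3$ need attention. In $X$, they are given by three independent vectors with all inner products $-1$. By Witt's theorem, we may assume that the triangle lies in $\Sigma$ and that two of its vertices are equivalent in $\Sigma$. Lemma~\ref{l:fibre} then gives $t=1$ in $V$ as well.

Every cycle in the collinearity graph can be contracted across triangles. Indeed, in an induced cycle $x_0,x_1,x_2,x_3,\dots$ of length at least $4$, the point $x_1\wedge x_2$ is collinear with $x_0,\dots,x_3$, so it can replace $x_1$ and $x_2$. Hence, once the inner products in $V$ and $X$ agree along a spanning tree, they agree everywhere. This gives the morphism.

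An infinite standard space is a directed union of finite ones with the same ring $\ZZ$ or $\FF_3$. For these rings, a morphism is determined by the image of one root, and this image can be any root over the same point. So the morphisms can be chosen compatibly. The statements about $J(\Delta)$ follow from Corollary~\ref{c:univ}.
\end{proof}

\subsection{Spaces with a standard reduction}

In this subsection $\ch(\FF)=3$. Let $\Delta$ be standard, put $k=\OO/3\OO$ and $\Lambda_3=\Lambda/3\Lambda$, and let $\Phi\subseteq\Lambda_3$ be the set of roots. The ring $k$ is $\FF_3$, $\FF_3[\epsilon]/(\epsilon^2)$ or $\Mat_2(\FF_3)$.

Let $W$ be a right $k$-module with the zero form. Inner products in $\Phi\times W\subseteq\Lambda_3\perp W$ are zero or unitary, so the reflections in these vectors are $3$-transpositions. They form a Fischer space
\[ \Delta[W]=(\Phi\times W)/\UU(k), \]
whose reduction is $\Delta$.

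\begin{definition}
Let $\overline\Gamma=\Delta$. The $k$-module $N(\Gamma)$ has generators $\la x,a\ra$, where $x\in\Gamma$ and $a\in\Phi$ lies over $\bar x$. Its relations are
\begin{align*}
\la x,au\ra&=\la x,a\ra u&&\text{for }u\in\UU(k),\\
\la x,a\ra+\la y,b\ra&=\la x\wedge y,a+b\ra&&\text{if }x\sim y\text{ and }h(a,b)=-1.
\end{align*}
We let $W(\Gamma)$ be the kernel of the map $N(\Gamma)\to\Lambda_3$, $\la x,a\ra\mapsto a$.
\end{definition}

Pull the form back to $N(\Gamma)$. As $\Lambda_3$ is free, $N(\Gamma)\cong\Lambda_3\perp W(\Gamma)$. Moreover $N(\Delta)=\Lambda_3$. For finite $\Delta$ this holds because the symbols over the generating points generate $N(\Delta)$ and map to a basis; the infinite case follows by taking direct limits.

\begin{theorem}\label{th:cover}
Let $\ch(\FF)=3$ and let $\overline\Gamma=\Delta$ be standard. Then
\[ J(\Gamma)\cong H\bigl(\FF\otimes(\Lambda_3\perp W(\Gamma))\bigr), \]
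and the image of $\Gamma$ in this algebra is $\Delta[W(\Gamma)]$. Moreover, $W(\Delta[W])\cong W$ for every $k$-module $W$.
\end{theorem}
\begin{proof}
The symbols make $N(\Gamma)$ an $\FF_3$-root system for $\Gamma$. It is tight, as one sees by lifting the generators of $\Delta$. Let $V$ be any $\FF$-root system for $\Gamma$. By Lemma~\ref{l:fibre} and Theorem~\ref{th:standard}, there is a morphism $\bar f\colon\FF\otimes\Lambda\to V/\Rad V$. Send $\la x,a\ra$ to the unique root over $x$ which lifts $\bar f(a)$. This respects the forms, and it respects the relations by Lemma~\ref{l:local}(i). So $\FF\otimes N(\Gamma)$ is universal, and Corollary~\ref{c:univ} gives the first claim.

Join two roots of $N(\Gamma)$ if their inner product is $-1$, and let $\Omega$ be the connected component containing the lifted generators. It lies in one $G$-orbit and contains a root over every point. It also satisfies $\Omega s=\Omega=\Omega t$ for the generators $s,t$ of $\OO$, when present, because $h(bs,d)=h(ct,d)=-1$.

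For a root $v$, let $W_v$ be the set of $w\in W(\Gamma)$ such that $v+w$ is a root. If $w,w'\in W_v$, then $-w-w'\in W_v$ by the defining relations. So $W_v$ is a subgroup. Reflections fix $W(\Gamma)$ pointwise, so $W_v$ is constant on $\Omega$; also $W_{vu}=W_vu$. Hence $W_v$ is a $k$-submodule $W_0$ independent of $v$. Modulo $W_0$, the symbol $\la x,a\ra$ depends only on $a$. Thus $N(\Gamma)/W_0$ is a quotient of $N(\Delta)=\Lambda_3$, which forces $W_0=W(\Gamma)$. The set of roots is therefore $\Phi\times W(\Gamma)$, proving the second claim.

Finally let $\Gamma=\Delta[W]$. Write $\{a,w\}$ for the symbol given by the point $(a,w)\UU(k)$ and the root $a$, and put $\delta_a(w)=\{a,w\}-\{a,0\}$. If $a\neq b$ and $h(a,b)=-1$, then
\[ \delta_a(w)+\delta_b(w')=\delta_{a+b}(w+w'). \]
So $\delta_a=\delta_b$, and this map is additive. Since $\delta_{au}(wu)=\delta_a(w)u$, the properties of $\Omega$ show that all $\delta_a$ equal one $k$-linear map $\delta$. Using $N(\Delta)=\Lambda_3$, we see that $(a,w)\mapsto\{a,0\}+\delta(w)$ extends to a $k$-linear map $\Lambda_3\oplus W\to N(\Gamma)$. Its inverse is $\{a,w\}\mapsto(a,w)$.
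\end{proof}

\begin{remark}
Let $\Gamma$ be finite and let $\Lambda$ have rank $n$. The theorem gives the following dimensions.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
k&W(\Gamma)&\dim J(\Gamma)\\ \hline
\FF_3&\FF_3^d&\binom{n+d+1}2\\
\FF_3[\epsilon]/(\epsilon^2)&k^c\oplus\FF_3^d&(n+c)^2+(n+c)d+\binom{d+1}2\\
\Mat_2(\FF_3)&(\FF_3^2)^d&\binom{2n+d}2
\end{array}
\]
\end{remark}

\section{The Matsuo algebras of Hall triple systems}\label{s:hall}

Let $\Gamma$ be a Hall triple system. For each point $y$, the product $xz=y\wedge(x\wedge z)$ makes $\Gamma$ a commutative Moufang loop of exponent $3$ with unit $y$. By a theorem of M.~Hall \cite{MH} (see also \cite[Section 19]{A}), four points generate either an affine space $AG(n,3)$ with $n\le3$, or a space $\Gamma_{81}$. The loop of $\Gamma_{81}$ is free on three generators. It is $\FF_3^4$ with the product
\begin{equation}\label{e:loop}
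ab=a+b+\bigl(0,0,0,(a_3-b_3)(a_1b_2-a_2b_1)\bigr).
\end{equation}
The \emph{central lines} of $\Gamma_{81}$ are the $27$ fibres of the map onto its largest affine quotient $AG(3,3)$, given by the first three coordinates.

The linearised Jordan identity asserts the vanishing of
\[ j(x,z,w;y)=\sum\Bigl(((x\cdot z)\cdot y)\cdot w-(x\cdot z)\cdot(y\cdot w)\Bigr), \]
where the sum is over the cyclic permutations of $x,z,w$. The following evaluation appears, in other notation, in \cite{Y}.

\begin{lemma}\label{l:j}
Let $x,y,z,w$ be points. If $\ch(\FF)=3$, or if the points do not lie in a plane, then
\[ 64\,j(x,z,w;y)=(1-\tau_y)\bigl((xz)w+(zw)x+(wx)z\bigr), \]
where the loop products are taken with unit $y$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the coefficient sum, and extend $\wedge$ bilinearly. Under either hypothesis, every product that occurs satisfies $4a\cdot b=\varepsilon(b)a+\varepsilon(a)b-a\wedge b$. Put $p=x+z-x\wedge z$. Expanding shows that $64$ times the displayed summand of $j$ equals $(p\wedge y)\wedge w-p\wedge(y\wedge w)$. The contributions of $x+z$ cancel in the cyclic sum. What remains is $(x\wedge z)\wedge(y\wedge w)-((x\wedge z)\wedge y)\wedge w=(1-\tau_y)((xz)w)$.
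\end{proof}

\subsection{The case $\ch(\FF)\ne3$}

\begin{theorem}\label{th:hall0}
If $\ch(\FF)\ne3$ and the Hall triple system $\Gamma$ has more than $9$ points, then $J(\Gamma)=0$.
\end{theorem}
\begin{proof}
The space $\Gamma_{81}$ contains $AG(3,3)$, as the subset $a_3=0$. So $\Gamma$ contains $AG(3,3)$. For an affine frame of this subspace, Lemma~\ref{l:j} gives $64j=3(p-q)$ with distinct points $p,q$. Since $(p-q,p)=\frac34\ne0$, the claim follows from Lemma~\ref{l:rad}.
\end{proof}

\subsection{The case $\ch(\FF)=3$}

\begin{theorem}\label{th:hall3}
Let $\ch(\FF)=3$ and let $\Gamma$ be a Hall triple system. The kernel of $M(\Gamma)\to J(\Gamma)$ is spanned by the elements $\sum_{x\in\ell}x-\sum_{x\in\ell'}x$, where $\ell,\ell'$ are central lines of a common subspace $\Gamma_{81}$. In particular, $\dim J(\Gamma_{81})=55$.
\end{theorem}
\begin{proof}
Let $\mathfrak j$ be the span of the values of $j$ on points. It lies in $\ker\varepsilon$ and is stable under every $\tau_x$. Since $x\cdot a=a-\tau_xa$ for $a\in\ker\varepsilon$, it is an ideal. The quotient is Jordan, by an observation of Yabe \cite{Y}: if we substitute $a=\sum\lambda_xx$ in the Jordan identity, then the coefficient of $\lambda_x^3$ vanishes because $x$ is idempotent, and all other coefficients lie in $\mathfrak j$. So $\mathfrak j$ is the kernel.

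If $x,y,z,w$ generate an affine space, then $j=0$ by Lemma~\ref{l:j}. Otherwise we may take $y=0$ and $x,z,w$ to be the first three unit vectors in \eqref{e:loop}. Then $(xz)w$, $(zw)x$ and $(wx)z$ are the three points over $(1,1,1)$. So $j$ is the difference of the sums over the central lines above $(1,1,1)$ and $-(1,1,1)$. Any two distinct points of $AG(3,3)$ have these coordinates in some affine frame, and any lift of a frame generates $\Gamma_{81}$. Hence all differences occur.
\end{proof}

In particular, $M(AG(n,3))$ is a Jordan algebra, as proved in \cite{Y}. The next result shows that it need not come from a hermitian module.

\begin{theorem}\label{th:exc}
If $\ch(\FF)=3$, then the Jordan algebra $J=M(AG(3,3))$ is exceptional.
\end{theorem}
\begin{proof}
As a vector space, $J$ is the group algebra of $\la g_1,g_2,g_3\ra\cong C_3^3$; we denote the group algebra product by $\star$. Let $e$ be the point $1$. Its Peirce space $J_{1/2}$ consists of the elements negated by inversion. For such elements,
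\[ m_1\circ m_2=m_1\star m_2\in J_0,\qquad (m_1\circ m_2)\circ m_3=-m_1\star m_2\star m_3. \]

Suppose that $J\subseteq A^+$. For $m,n\in J_{1/2}$ and $b\in J_0$, we have $em+me=m$ and $eb=be=0$ in $A$. Put $\beta(m,n)=emn=mne$. Then $\beta(m,n)=-\beta(n,m)$, and
\[ \beta(b\circ m,n)=embn=\beta(m,b\circ n). \]
Let $n=(m_1\circ m_2)\circ m_3$. It follows that $\beta(n,m_4)$ is symmetric in $m_1,m_2,m_3$ and skew in $m_3,m_4$. So it vanishes identically.

Now let $q=(m_4\circ m_5)\circ n$. Then $eq=\beta(n,m_4)m_5+\beta(n,m_5)m_4=0$, and similarly $qe=0$. Hence $q=m_1\star\dots\star m_5$ is always zero. But for $\xi_i=g_i-g_i^{-1}$ we have $\xi_i\star\xi_i=1+g_i+g_i^2$, so $\xi_1\star\xi_1\star\xi_2\star\xi_2\star\xi_3\ne0$. This is a contradiction.
\end{proof}

\section{Classification of Jordan quotients}\label{s:class}

It remains to show that every space with $J(\Gamma)\ne0$ has been covered. By Theorem~\ref{th:coord} and Lemma~\ref{l:local}(iii), a connected space with $J(\Gamma)\ne0$ has the following property.
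\begin{quote}
(C)\quad For every claw $(y;x_1,x_2,x_3)$, there is no point $z\sim y$ with $z\perp x_1,x_2,x_3,x_4$.
\end{quote}
This property passes to subspaces and to the reduction.

\begin{lemma}\label{l:C}
A reduced connected space $\Delta$ with property {\rm(C)} is some $\rt A(I)$, is standard, or has type $4^{\bullet1}SU_3(2)'$.
\end{lemma}
\begin{proof}
Call a subspace a \emph{net of order $q$} if its collinearity graph is complete tripartite with parts of size $q$. Property (C) excludes nets of order $q\ge5$: take $x_1,\dots,x_4,z$ in one part and $y$ in another. A line, $\rt A_3$ and $\rt D_4$ are nets of orders $1$, $2$ and $4$. Taking the preimage under a prefix $2^{\bullet h}$ or $4^{\bullet h}$ multiplies the order by $2^h$ or $4^h$.

Suppose that $\Delta$ is finite, and consider the cases of Theorem~\ref{th:CH}. In (i) and (ii) the quotient contains $\rt A_3$. So $h\le1$ in (i), and (ii) is impossible. In (cases) (iii) and (iv), apart from $SU_3(2)'$, the quotient contains $\rt D_4$, so $h=0$. For $SU_3(2)'$ we get $h=1$.

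In a classical space over $\FF_2$ or $\FF_4$, let $\ell$ be a line of $\Delta$ and let $Z\subseteq\ell^\perp$ be totally singular. The points $a+z$, with $a\in\ell$ and $z\in Z$, form a net of order $|Z|$. This leaves only $O_6^-(2)$, $Sp_6(2)$, $O_8^+(2)$, $SU_4(2)$ and $SU_5(2)$. These spaces are standard, as are all those in (v).

In (vi), the three Fischer groups contain the space of $SU_6(2)$, so they are excluded. Each of the other two spaces consists of three copies of $\rt E_8$, or of $\Gamma(X)$ with $\dim X=8$, and points in different copies are collinear \cite{HS}. Within a copy, any four mutually perpendicular points are perpendicular to a fifth. Taking $y$ in another copy contradicts (C).

Now let $\Delta$ be infinite. It is the directed union of its finite connected subspaces $\Sigma$. As $\Delta$ is reduced, each finite subset of $\Delta$ injects into $\overline\Sigma$ for all sufficiently large $\Sigma$. By the finite case, there is a cofinal family in which either every $\overline\Sigma$ has type $\rt A$ or $\rt D$, or every $\overline\Sigma$ is $\Gamma(Y)$ for some large $Y$.

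In the first case, every finite subspace of $\Delta$ embeds in some $\rt D_n$. So $\Delta$ embeds in an ultraproduct of such spaces, which is a space $\rt D(I)$. The index pairs of a connected subspace of $\rt D(I)$ form a complete graph on some $I'\subseteq I$. By transitivity, each pair carries the same number of points. Hence $\Delta$ is $\rt A(I')$ or $\rt D(I')$.

In the second case we apply Theorem~\ref{th:cover} over $\FF_3$. Its proof shows that $N(\Sigma)$ is universal and that all its vectors of norm $2$ are roots. Normalised at one root, the morphisms $N(\Sigma)\to N(\Sigma')$ form a direct system. Its limit $X$ is a root system for $\Delta$ over $\FF_3$ in which all vectors of norm $2$ are roots. Roots that agree modulo $\Rad X$ lie over equivalent points, and $\Delta$ is reduced. Hence $X$ is nondegenerate and $\Delta\cong\Gamma(X)$.
\end{proof}

\begin{theorem}\label{th:class}
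Let $\Gamma$ be connected with $J(\Gamma)\ne0$. Then $\Gamma$ is a Hall triple system, is $\Wr(T,I)$ with $|I|\geq4$, or has a standard reduction.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:C} and~\ref{l:wreath}, we need only show that a reduction of type $4^{\bullet1}SU_3(2)'$ is isomorphic to $\rt Q_4$. Such a space has nine fibres of size $4$ over $\mathcal P_3$. It is rich, so it has an $\FF$-root system by Theorem~\ref{th:coord} and Lemma~\ref{l:fibre}.

Choose $a,b,d$ over three generators of $\mathcal P_3$, and $c\ne b$ in the fibre of $b$. The derivation of \eqref{e:hur} applies to these points. It gives a form-preserving semilinear map from the root module of $\rt Q_4$, which intertwines the four reflections and so sends roots to roots. As $\overline\Gamma$ is reduced, each root lies over a single point. We obtain a map $\rt Q_4\to\overline\Gamma$ which preserves $\wedge$, and which preserves and reflects $\perp$. It is injective because $\rt Q_4$ is reduced, and both spaces have $36$ points.
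\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (ii) follows from Theorems~\ref{th:class}, \ref{th:hall3}, \ref{th:wreath} and~\ref{th:cover}.

Let $\ch(\FF)\ne3$, and consider the three cases of Theorem~\ref{th:class}. By Theorem~\ref{th:hall0}, the Hall triple systems that occur are $\rt A_1$, $\rt A_2$ and $\mathcal P_3$. Their Matsuo algebras are the stated Jordan algebras, by \cite{DMR}. Wreath spaces are covered by Theorem~\ref{th:wreath} and Lemma~\ref{l:RT}. If $\overline\Gamma$ is standard and $J(\Gamma)\ne0$, then $\Gamma$ is reduced by Theorem~\ref{th:coord} and Lemma~\ref{l:fibre}, so Theorem~\ref{th:standard} applies. This gives the table in (i).

If $V$ has finite rank and a nondegenerate form, then $H(V)$ is one of the classical simple Jordan algebras. In infinite rank it is a directed union of such algebras, so it is again simple. By Section~\ref{ss:standard}, the only degenerate case is $\rt A_{n-1}$ with $n=0$ in $\FF$. Here $V=V'\perp\FF\delta$, with $V'$ nondegenerate and $\FF\delta=\Rad V$. Every ideal respects the Peirce decomposition
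\[ H(V)=H(V')\oplus[V',\delta]\oplus\FF[\delta,\delta]. \]
The first summand is simple and acts irreducibly on the second, whose square is the third. So the nonzero proper ideals are $\FF[\delta,\delta]$ and $[V,\delta]$. This completes (i).

Part (iii) follows from Corollary~\ref{c:univ}, part (i) and Theorem~\ref{th:exc}.
\end{proof}

\end{document}
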